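\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\bo}{\partial}
\newcommand{\inter}{\mathring}
\DeclareMathOperator{\Aut}{Aut}

\title{A Short Proof of the Quotient Expansion Theorem\\ for Regular Graph Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{quotient} of a graph $G$ is the graph of orbits of a semiregular group of its automorphisms.
Fiala, Klav\'{\i}k, Kratochv\'{\i}l and Nedela reduce $G$ along its 1-cuts and 2-cuts by replacing
minimal subgraphs, called \emph{atoms}, with colored edges. Their main theorem says that the
quotients of $G$ are obtained from those of the reduced graph by putting quotients of atoms in place
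of these edges.

We give a short self-contained proof of this theorem and of its converse. One minimality argument
shows that atoms do not overlap. The rest depends only on the stabilizer of an edge, a group of
order at most two. Restricting an action to this stabilizer gives the theorem, and inducing an action
from it gives the converse.
\end{abstract}

\section{Introduction}

A \emph{covering} is a map which looks like an isomorphism near every point. Many coverings of graphs
come from symmetries. When a group $\Gamma$ acts semiregularly on a graph $G$, the map onto the graph
of orbits $G/\Gamma$ is a \emph{regular covering}, and $G/\Gamma$ is a \emph{quotient} of $G$.
Precise definitions are given in Section~\ref{sec:prelim}.

Regular coverings are often used to build a large graph from a small one~\cite{gt}. In the opposite
direction, one is given $G$ and asks for its quotients. For example, Negami~\cite{negami} proved that
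the quotients of planar graphs are projective planar. Geometry settles this when $G$ is 3-connected,
and the difficulty lies in the 1-cuts and 2-cuts. Fiala, Klav\'{\i}k, Kratochv\'{\i}l and
Nedela~\cite{fkkn} described the effect of these cuts on the quotients of an arbitrary connected
graph. Their description is the basis of an algorithm for testing whether a planar graph regularly
covers a given graph~\cite{icalp,algo}.

\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{fkkn}. The theorem concerns the \emph{reduction
series} $G=G_0,\dots,G_r$, in which $G_{i+1}$ arises from $G_i$ by replacing each \emph{atom} with a
colored edge. An atom is attached to the rest of the graph in at most two vertices. It has three
kinds of quotients: the \emph{edge-quotient} is the atom itself, the \emph{loop-quotient} identifies
the two vertices, and a \emph{half-quotient} folds the atom by an involution exchanging them.

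In a quotient of $G_{i+1}$, an edge standing for an atom becomes an edge, a loop, or a half-edge. An
\emph{expansion} of this quotient replaces every such edge, loop and half-edge by the edge-quotient,
the loop-quotient and some half-quotient of the atom, respectively.

\begin{theorem}[Fiala et al.~\cite{fkkn}] \label{thm:main}
Let $G_0,\dots,G_r$ be the reduction series of a connected graph, and let $0\le i<r$.
\begin{enumerate}
\item[(a)] A semiregular action of a group $\Gamma$ on $G_i$ induces a semiregular action on
$G_{i+1}$, and $G_i/\Gamma$ is an expansion of $G_{i+1}/\Gamma$.
\item[(b)] If $\Gamma$ acts semiregularly on $G_{i+1}$, then every expansion of $G_{i+1}/\Gamma$ is
isomorphic to $G_i/\Gamma$ for some semiregular action on $G_i$ which induces the given one.
\end{enumerate}
\end{theorem}

Part (a) is Theorem~1.2 of~\cite{fkkn}, and part (b) is the converse established in its proof. Our
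proof consists of three lemmas and uses no result of~\cite{fkkn}.

\heading{Atoms.} Lemma~\ref{lem:overlap} shows that atoms do not overlap, so the reduction is well
defined. We apply the minimality of one atom to three pairs of vertices, and never examine the ways in
which two atoms could cross.

\heading{Expansions.} Let the edge $e$ stand for the atom $A_e$, and let $\Gamma_e$ be its
stabilizer. All three kinds of quotients arise by gluing in the single graph $A_e/\Gamma_e$, which
gives (a) (Lemma~\ref{lem:restrict}). For (b), we do not extend automorphisms from $G_{i+1}$ to $G_i$.
We build a new graph out of the pieces $\Gamma\times A_e$, on which $\Gamma$ acts by left
multiplication, and the colors show that this graph is $G_i$ (Lemma~\ref{lem:induce}).

\subsection{Relations to Earlier Work}

\heading{The Original Proof.} We know of no proof other than that of Fiala et al.; see also their
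preliminary paper~\cite{icalp} and the thesis~\cite{thesis}. In~\cite{fkkn}, overlaps are excluded by
two case analyses (Lemmas~3.5 and~3.6). The projections of atoms are classified with the help of the
central block (Lemmas~2.1, 2.2 and~3.7--3.9), and groups are moved to $G_{i+1}$ by the reduction
epimorphism (Proposition~4.1). To move them back, systems of isomorphisms between atoms are
constructed in three cases, their composition laws are verified, and all such systems are classified
(Lemma~4.6 and Corollary~4.7). The theorem is derived from this classification.

We keep their definitions, and also their observation that a semiregular group has at most one
non-identity element preserving a given atom. Our proof of (a) is a direct use of this observation.
The main savings are in the non-overlap argument and in (b), where the composition laws and the
classification disappear.

\heading{Sources of the Ideas.} Decompositions along 2-cuts go back to Mac Lane~\cite{maclane} and
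Tutte~\cite{tutte}. They were applied to automorphism groups by Babai~\cite{babai}, and later by
Klav\'{\i}k, Nedela and Zeman~\cite{knz}. The three kinds of quotients originate with
Negami~\cite{negami}, and graphs with half-edges are treated in~\cite{mns}. Proving that a smallest
separated piece avoids the other cuts is the method of Watkins~\cite{watkins} and Mader~\cite{mader}.
Lemma~\ref{lem:induce} uses the standard induced action $\Gamma\times_{\Gamma_e}A_e$, see
\cite[Section~I.4]{dieck}, which is closely related to the derived graph of a voltage
assignment~\cite{gt}.

\section{Definitions and Preliminaries} \label{sec:prelim}

\subsection{Graphs with Half-edges}

A \emph{graph} consists of finite sets of vertices and \emph{darts}, an involution on the darts, and
a partial map attaching darts to vertices. A fixed dart of the involution is a \emph{half-edge}, and
an orbit of size two is an \emph{edge}. The \emph{ends} of an edge are the vertices to which its darts
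are attached. An edge is \emph{standard} if it has two distinct ends, a \emph{loop} if both darts are
attached to one vertex, and \emph{pendant} if only one dart is attached. The graphs to be reduced are
connected and have at least one vertex.

Edges and half-edges are colored. Each edge also has a \emph{type}, which is \emph{directed},
\emph{undirected} or \emph{halvable}; pendant edges are undirected. Isomorphisms preserve colors,
types and directions.

\subsection{Semiregular Actions and Quotients}

Groups act on graphs by automorphisms. We write $[x]$ for the orbit of $x$ and $\Gamma_x$ for its
stabilizer. An action is \emph{semiregular} if every vertex and every dart has trivial stabilizer, and
every edge with a non-trivial stabilizer is halvable. Such an action is faithful, so it identifies
$\Gamma$ with a subgroup of $\Aut(G)$.

The vertices and darts of the \emph{quotient} $G/\Gamma$ are the orbits of vertices and darts. The
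involution, attachments, colors, types and directions are inherited from $G$. The image $[e]$ of an
edge $e$ is a half-edge exactly when an element of $\Gamma$ exchanges the two darts of $e$.

\subsection{Block-trees}

The standard edges of $G$ are divided into \emph{blocks} as usual, with bridges counted as blocks.
In addition, each loop, pendant edge and half-edge forms a block with its vertex. A vertex in two or
more blocks is an \emph{articulation}, and the \emph{block-tree} joins each articulation to the blocks
containing it. All leaves of this tree are blocks, so its center is a single node, which we take as
the root. For a vertex $w$, let $G_w$ consist of $w$ and, if $w$ is an articulation, of all blocks
below it.

For a pair $U$ of vertices of a block $B$, the graph $B-U$ is obtained by deleting $U$ and the
incident edges. No single vertex separates a block, so \emph{each component of $B-U$ is adjacent to
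both vertices of $U$}. The pair $U$ is a \emph{2-cut} of $B$ if $B-U$ has at least two components. It
is \emph{non-trivial} if both its vertices have degree at least three in $B$.

\section{Atoms and Their Properties} \label{sec:atoms}

\subsection{Parts and Atoms}

Following~\cite[Section~3.1]{fkkn}, we define three kinds of subgraphs $S$ called \emph{parts}. Each
has a \emph{boundary} $\bo S$ of one or two vertices.
\begin{itemize}
\item A \emph{block part} is the union of the blocks in the subtree rooted at a node $x$ of the
block-tree. The node $x$ may not be the central block, and the union may not be a single pendant edge.
The boundary is $x$ if $x$ is an articulation, and the parent of $x$ otherwise.
\item A \emph{proper part} of a block $B$ is given by a non-trivial 2-cut $U$ of $B$ and a component
$K$ of $B-U$ which avoids the parent of $B$, if $B$ has one. It consists of $U$, the edges of $B$ with
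an end in $K$, and the graphs $G_w$ for $w\in K$. The boundary is $U$.
\item A \emph{dipole} consists of two vertices joined by at least two edges, together with all edges
joining them. Both vertices form the boundary. A block part of this form counts only as a dipole.
\end{itemize}
An \emph{atom} is an inclusion-minimal part. The \emph{interior} $\inter S$ of a part consists of all
its darts and all its vertices outside $\bo S$. We need two immediate properties.
\begin{itemize}
\item[(P1)] If $w$ is an interior vertex of a part $S$, then $S$ contains $G_w$ and all darts
attached to $w$.
\item[(P2)] The interior of an atom is connected, unless the atom is a dipole or a \emph{star}, that
is, a graph $G_u$ consisting of two or more pendant edges.
\end{itemize}
For (P2), note that a block part with disconnected interior is a graph $G_u$ in which $u$ has at least
two children. If it is minimal, no child defines a part, so each child is a pendant edge.

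\subsection{Atoms Do Not Overlap}

\begin{lemma} \label{lem:overlap}
If $A$ and $A'$ are distinct atoms, then $\inter A$ is disjoint from $A'$.
\end{lemma}

\begin{proof}
We first show that $\inter A$ avoids $\bo A'$. Suppose that a vertex $w$ lies in both. If $A'$ were a
block part or a dipole, (P1) would give $A'\subseteq A$, contrary to minimality. So $A'$ is a proper
part of a block $B$, and $\bo A'=\{w,z\}$ is a non-trivial 2-cut of $B$.

By (P1), $A$ contains an edge of $B$. A block part, or a proper part of another block, which contains
an edge of $B$ also contains $B$ and all blocks below it, so it strictly contains $A'$. Dipoles have no
interior vertices. Hence $A$ is a proper part of $B$ as well. Let it be given by $U=\{u,v\}$ and $K$,
so that $w\in K$. We claim:
\begin{itemize}
\item[$(*)$] If $y\ne w$ has degree at least three in $B$, then every component $C$ of $B-\{w,y\}$
contains $u$ or $v$.
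\end{itemize}
Otherwise $C$ avoids $U$ and is adjacent to $w\in K$, so $C\subseteq K$. It is also adjacent to $y$,
so $y\in K\cup U$. One of $u,v$ lies outside $C\cup\{w,y\}$. Thus $\{w,y\}$ is a non-trivial 2-cut, and
$C$ gives a proper part strictly contained in $A$. This contradiction proves $(*)$.

By $(*)$ with $y=z$, the vertices $u$ and $v$ lie in different components of $B-\{w,z\}$. Take a
$u$--$v$ path $P$ in $B$ which avoids $K$, through another component of $B-U$. Then $z$ is an inner
vertex of $P$, so $z\notin K\cup U$.

The atom $A$ contains no dipole, so $w$ has three distinct neighbors in $B$. One of them, $x$, lies in
$K$. By $(*)$ with $y=u$ and with $y=v$, there are paths from $x$ to $v$ in $B-\{w,u\}$ and from $x$ to
$u$ in $B-\{w,v\}$. Both stay in $K$ until their last vertex, so they avoid $z$. Together they connect
$u$ to $v$ in $B-\{w,z\}$, a contradiction.

So $\inter A$ avoids $\bo A'$, and by symmetry $\inter A'$ avoids $\bo A$. Suppose that the two
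interiors meet. If one of them, say $\inter A$, is connected, then it lies in $\inter A'$ by (P1).
This gives $A\subseteq A'$, contrary to minimality. Otherwise, by (P2), each of $A$ and $A'$ is a star
or a dipole. These are determined by any one of their edges, so $A=A'$, again a contradiction.
\end{proof}

\subsection{Quotients of Atoms}

Let $A$ be an atom. Its \emph{edge-quotient} is $A$ itself. If $\bo A=\{u,v\}$, its
\emph{loop-quotient} is obtained by identifying $u$ with $v$. A \emph{halving} of $A$ is an involution
$\tau\in\Aut(A)$ which exchanges $u$ and $v$ and generates a semiregular group. The graphs
$A/\langle\tau\rangle$, for halvings $\tau$, are the \emph{half-quotients} of $A$. There may be
several. For instance, a dipole with two halvable edges of one color can be folded into a loop or into
two half-edges.

\section{Reductions and Expansions} \label{sec:expansions}

We consider one step of the series and write $G$ for $G_i$ and $G'$ for $G_{i+1}$.

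\subsection{Replacing Atoms by Edges}

The graph $G'$ is obtained by replacing the interior of each atom $A$ of $G$ with a \emph{new} edge
whose set of ends is $\bo A$. The atom replaced by $e$ is denoted by $A_e$. Vertices and darts lying in
no interior are \emph{old}, and they are common to $G$ and $G'$. By Lemma~\ref{lem:overlap}, the
interiors are disjoint and all boundary vertices are old. So $G'$ is a well-defined connected graph.
The series ends when no atom is left.

New edges receive colors not used before. Two of them receive the same color exactly when some
isomorphism between their atoms maps boundary onto boundary. If $|\bo A_e|=1$, then $e$ is pendant.
Otherwise $e$ is halvable if $A_e$ has a halving, directed if no automorphism of $A_e$ exchanges its
boundary vertices, and undirected in the remaining case.

In the directed case, all boundary-preserving isomorphisms between two given atoms agree on the
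boundary. We orient one edge of the color arbitrarily and carry its direction to the others by these
isomorphisms. In the halvable and undirected cases, both bijections between the boundaries are
realized by isomorphisms. The rules therefore give the following property.
\begin{itemize}
\item[(R)] For new edges $e$ and $f$, a bijection $\bo A_e\to\bo A_f$ extends to an isomorphism
$A_e\to A_f$ if and only if $e$ and $f$ have the same color and, when they are directed, the bijection
maps tail to tail.
\end{itemize}

A group $\Gamma$ acting on $G$ fixes the root of the block-tree, so it permutes the atoms together
with their boundaries. Let it act on the old vertices and darts as before, and on the new edges by
$A_{\gamma e}=\gamma A_e$, with darts following the ends. By (R), this is an action on $G'$ by
automorphisms, and we say that it is \emph{induced} by the action on $G$. The stabilizer $\Gamma_e$ of
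a new edge then acts on $A_e$.

\subsection{Expanding a Quotient}

Let $\Gamma$ act semiregularly on $G'$, and choose a \emph{representative} $e$ in each orbit of new
edges. To \emph{replace} $[e]$ by a quotient of $A_e$ means to delete $[e]$ from $G'/\Gamma$, to add a
copy of this quotient, and to identify the image of each $u\in\bo A_e$ with the vertex $[u]$. An
\emph{expansion} of $G'/\Gamma$ replaces each $[e]$ by the edge-quotient if $[e]$ is a standard or
pendant edge, by the loop-quotient if it is a loop, and by any half-quotient if it is a half-edge. By
(R), the possible results depend only on $G'/\Gamma$ with its colors and directions, and not on the
representatives.

The three rules can be merged. Call an action of $\Gamma_e$ on $A_e$ \emph{admissible} if it is
semiregular and agrees on $\bo A_e$ with the action on $G'$. Since $\Gamma_e$ acts freely on the ends
of $e$, there are two possibilities.
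\begin{itemize}
\item The group $\Gamma_e$ is trivial. Then $[e]$ is an edge, possibly a loop, and $A_e/\Gamma_e=A_e$.
Gluing it in identifies two boundary vertices exactly when $[e]$ is a loop.
\item The group $\Gamma_e$ has order two and exchanges the ends of $e$. Then $[e]$ is a half-edge, and
the admissible actions correspond to the halvings of $A_e$. At least one exists, since $e$ is halvable.
\end{itemize}
Thus \emph{an expansion is obtained by choosing an admissible action for each representative $e$ and
replacing $[e]$ by $A_e/\Gamma_e$}, and every such choice gives an expansion.

\subsection{Restricting and Inducing Actions}

\begin{lemma} \label{lem:restrict}
Let $\Gamma$ act on $G$. This action is semiregular if and only if the induced action on $G'$ is
semiregular and $\Gamma_e$ acts semiregularly on $A_e$ for each representative $e$. In that case,
$G/\Gamma$ is obtained from $G'/\Gamma$ by replacing each $[e]$ by $A_e/\Gamma_e$.
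\end{lemma}

\begin{proof}
By Lemma~\ref{lem:overlap}, an element of $\Gamma$ which maps some vertex or dart of $\inter A_e$ into
$\inter A_e$ belongs to $\Gamma_e$. Hence
\begin{equation} \label{eq:local}
\Gamma_x\le\Gamma_e \qquad\text{and}\qquad [x]\cap\inter A_e=\Gamma_e\cdot x
\end{equation}
for every vertex, dart or edge $x$ of $\inter A_e$.

Suppose that the action on $G$ is semiregular. Then so is the action of $\Gamma_e$ on $A_e$, and in
$G'$ only the new edges need to be checked. If $\Gamma_e$ is non-trivial, it acts freely on $\bo A_e$,
so it is generated by an involution exchanging the two ends of $e$. This involution fixes neither dart
of $e$. It restricts to a halving of $A_e$, so $e$ is halvable, as required.

Conversely, semiregularity on $G'$ gives the required stabilizers for the old vertices, darts and
edges. Every other orbit meets $\inter A_e$ for a representative $e$, and there the stabilizers are
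those of $\Gamma_e$, by~\eqref{eq:local}.

Finally, $G/\Gamma$ and $G'/\Gamma$ have the same old orbits. Every other orbit of $G$ meets
$\inter A_e$ for exactly one representative $e$, and by~\eqref{eq:local} it does so in a single orbit
of $\Gamma_e$. So the remaining vertices and darts of $G/\Gamma$ are those of the graphs
$\inter A_e/\Gamma_e$. Their structure is inherited from $A_e$, and a dart attached to $u\in\bo A_e$
becomes attached to $[u]$. This is the stated replacement.
\end{proof}

\begin{lemma} \label{lem:induce}
Let $\Gamma$ act semiregularly on $G'$, and choose an admissible action of $\Gamma_e$ on $A_e$ for each
representative $e$. Then some action of $\Gamma$ on $G$ induces the given action on $G'$ and restricts
to the chosen actions.
\end{lemma}

\begin{proof}
Delete the new edges from $G'$. For each representative $e$, add the graph $\Gamma\times A_e$,
consisting of $|\Gamma|$ disjoint copies of $A_e$, and make the identifications
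\begin{equation} \label{eq:glue}
(\gamma\eta,x)=(\gamma,\eta x)\quad\text{for }\eta\in\Gamma_e,\ x\in A_e,
\qquad\qquad
(\gamma,u)=\gamma u\quad\text{for }u\in\bo A_e.
\end{equation}
The two rules are consistent because the action of $\Gamma_e$ is admissible. Call the result $G^*$. Let
$\Gamma$ act on the old vertices and darts as in $G'$, and on the copies by
$\delta(\gamma,x)=(\delta\gamma,x)$. This respects~\eqref{eq:glue}, so $\Gamma$ acts on $G^*$.

The first rule leaves one copy of $A_e$ for each coset $\gamma\Gamma_e$, that is, for each edge
$\gamma e$. The second rule attaches this copy by the map $u\mapsto\gamma u$. Since $\gamma$ is an
automorphism of $G'$, property (R) extends this map to an isomorphism $A_e\to A_{\gamma e}$. Choose such
an isomorphism for one $\gamma$ in each coset, taking $\gamma=1$ and the identity for the coset
$\Gamma_e$. Together with the identity on the old vertices and darts, they form an isomorphism
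$G^*\to G$, along which we transfer the action.

Now $\delta$ maps $A_{\gamma e}$ to $A_{\delta\gamma e}$, so the induced action on $G'$ is the given
one. For $\eta\in\Gamma_e$ we have $\eta(1,x)=(\eta,x)=(1,\eta x)$, so $\Gamma_e$ acts on $A_e$ as
chosen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemma~\ref{lem:restrict}, the induced action is semiregular, the actions of the groups
$\Gamma_e$ are admissible, and $G/\Gamma$ is the expansion which they define.

(b) An expansion is defined by a choice of admissible actions, and Lemma~\ref{lem:induce} gives an
action on $G$ realizing this choice. By Lemma~\ref{lem:restrict}, it is semiregular and its quotient is
the given expansion.
\end{proof}

Applying the theorem $r$ times, we recover the description of all quotients from~\cite{fkkn}.

\begin{corollary}
Up to isomorphism, the quotients of $G_0$ are exactly the graphs obtained from quotients of $G_r$ by
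$r$ successive expansions. If $|\Gamma|$ is odd, then $G_r/\Gamma$ determines $G_0/\Gamma$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:main} for $i=0,\dots,r-1$. For odd $|\Gamma|$, every $\Gamma_e$ is
trivial, so no expansion involves a choice.
\end{proof}

\section{Concluding Remarks}

The proof separates two independent facts.
\begin{itemize}
\item Atoms do not overlap. This is the only place where their minimality is needed.
\item When non-overlapping subgraphs are replaced by edges satisfying (R), the quotient over an edge
$e$ is determined by the action of $\Gamma_e$ on $A_e$, and any admissible actions can be prescribed.
\end{itemize}
We close with three variations of the definitions, all covered by the same proof.

\heading{The Choice of the Root.} The center of the block-tree may move during the reduction. As
suggested in~\cite[Section~4.3]{fkkn}, one can instead root each $G_i$ at the block or articulation
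inherited from the center of $G_0$. Lemmas~\ref{lem:overlap} and~\ref{lem:induce} hold for any root,
and Lemma~\ref{lem:restrict} needs only that the group permutes the atoms, as the action built in
Lemma~\ref{lem:induce} does. Hence Theorem~\ref{thm:main}(b) remains valid. By applying it repeatedly,
every semiregular action on $G_i$ is induced by an action on $G_0$, which fixes the center of $G_0$. The
action on $G_i$ thus fixes the inherited root and permutes the atoms, so part (a) follows too.

\heading{Parallel Edges as a Side of a Cut.} One may also regard $\{u,v\}$ as a 2-cut when two parallel
edges $uv$ form one of its sides. The proof of Lemma~\ref{lem:overlap} still applies. No edges at $w$
are parallel, so $\{w,z\}$ is a 2-cut in our sense. If $B-U$ is connected, an edge $uv$ serves as the
path $P$ and gives the contradiction at once.

\heading{Slower Reductions.} Section~\ref{sec:expansions} does not use the fact that all atoms are
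replaced at the same time. It applies to any $\Aut(G)$-invariant family of atoms. In particular,
Theorem~\ref{thm:main} holds for the variants proposed in~\cite[Section~6]{fkkn}, which replace one
orbit, one isomorphism class, or one kind of atoms in each step.

\end{document}
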